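\documentclass[reqno,12pt]{amsart}

\usepackage[centering,text={16.5cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Gm}{\mathbb{G}_m}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cX}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sw}{Sw}

\begin{document}
\title[Unbounded ranks for quadratic twists]{Unbounded ranks for quadratic twists of non-isotrivial Jacobians over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
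We show that over every global function field there is a non-isotrivial, absolutely simple abelian variety whose quadratic twists have unbounded Mordell--Weil rank. The analogue of Honda's conjecture therefore fails in every positive characteristic, even when isotrivial factors are excluded. The examples are the Jacobians of the hyperelliptic curves $(y^2+y)(x^q+x^{q-1})=t$, and the rank grows at least logarithmically in the genus of the twisting field.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety over a global field $K$. For a separable quadratic extension $L/K$ we write $A^L$ for the corresponding twist, so that
\begin{equation}\label{twist}
\rk A(L)=\rk A(K)+\rk A^L(K).
\end{equation}
For $K=\Q$, Honda conjectured in 1960 that $\rk A(L)\leq c_A[L:K]$ for all finite extensions $L$ (see \cite[p.~98]{H} and \cite[\S3.1]{PPVW}). This would bound the rank in every family of quadratic twists. Both statements are open, and this paper concerns only their analogues over function fields.

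There, Tate and Shafarevich \cite{TS} showed that the twists of a \emph{constant} supersingular elliptic curve can have arbitrarily large rank. Bouw, Diem and Scholten \cite{BDS} and Diem and Scholten \cite{DS} found twists of large rank of constant ordinary curves, where the curve and the finite field are allowed to depend on the rank. Constant varieties have no counterpart over $\Q$, so the closer analogue of Honda's conjecture is the one for abelian varieties without isotrivial factors. Large ranks are known for these as well, by work of Ulmer \cite{U1,U2} in Kummer towers and of Pries and Ulmer \cite{PU} in Artin--Schreier towers. In such towers, however, the rank is at most linear in the degree of the extension, just as Honda's conjecture predicts. We know of no published example without isotrivial factors for which the conjecture fails. We give such examples in every characteristic, using only quadratic extensions.

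\begin{thm}\label{main}
Let $K$ be a global function field of characteristic $p$, let $t\in K$ be non-constant, and let $q>1$ be a power of $p$. Let $J$ be the Jacobian of the curve
$$(y^2+y)(x^q+x^{q-1})=t.$$
Then $J$ has dimension $\lfloor q/2\rfloor$, satisfies $\End(J_{\overline K})=\Z$, and is not isogenous over $\overline K$ to an abelian variety defined over $\overline\F_p$. Moreover, there are separable quadratic extensions $L_i/K$ of genus $g_i\to\infty$ with
$$\rk J^{L_i}(K)\geq\Big(\frac13-o(1)\Big)\log_q g_i.$$
\end{thm}

For odd $p$ the twists in question are the Jacobians of $DY^2=(x+1)(x^q+x^{q-1}+4t)$ with $D\in K^\times$. We write down the points, so the theorem does not depend on the Birch and Swinnerton-Dyer conjecture.

The degree of the $L$-function gives the upper bound $O(g_i)$ for the rank. We do not know where between the two bounds the truth lies, and we have not tried to optimize the constant $\frac13$. Note also that for odd $p$ our smallest example has dimension $\frac{p-1}2$. In particular, we do not settle the question for elliptic curves when $p\geq5$.

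\subsection{Outline of the paper}

As in \cite{TS}, we look for a hyperelliptic curve whose Jacobian contains many copies of $J$. The Frobenius twists of $J$ are all isogenous to $J$, and in section 2 we construct one hyperelliptic curve covering any given number of Frobenius twists of our curve. The model for this is a construction of Gaudry, Hess and Smart \cite{GHS}, who observed that a compositum of conjugate Artin--Schreier elliptic function fields over a finite field of characteristic $2$ can be hyperelliptic. It was applied to ranks of constant curves in \cite[Theorem~1]{BDS}. In section 3 we compute the endomorphisms of $J$. In section 4 we choose a quadratic point on the hyperelliptic curve, by an effective form of N\'eron's specialization argument, and deduce the theorem.

\section{A common cover of the curves $X_a$}

Throughout, $q$ is fixed, $g=\lfloor q/2\rfloor$, and $\varphi(x)=x^q+x^{q-1}=x^{q-1}(x+1)$. For a non-zero element $a$ of a field of characteristic $p$, consider the curve
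$$X_a:\ (y^2+y)\varphi(x)=a,$$
with its involution $\iota(x,y)=(x,-1-y)$. If $q$ is odd, the substitution $Y=(2y+1)x^{g}(x+1)$ turns the equation into
$$Y^2=(x+1)(\varphi(x)+4a).$$
The right side is monic of degree $2g+2$, and it is separable because $\varphi'(x)=-x^{q-2}$ and $\varphi(0)=\varphi(-1)=0$. If $q$ is even, the substitution $Y=yx^{g}(x+1)$ gives
$$Y^2+x^g(x+1)Y=ax(x+1).$$
The derivative in $Y$ vanishes only at $(0,0)$ and $(1,0)$, where the derivative in $x$ is $a$, and the cover of the $x$-line is \'etale at infinity. In both cases we obtain a smooth projective model of genus $g$. We call it $X_a$ again, and we call its Jacobian $J_a$. These models are the fibres of a smooth projective family $f:\cX\to\Gm$ defined over $\F_p$.

The reason for our choice of $\varphi$ is the identity
\begin{equation}\label{identity}
\varphi(aw^{q-1}-1)=a\,\wp_a(w)^{q-1},\qquad\text{where }\wp_a(w)=aw^q-w.
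\end{equation}
It shows that the curve $(y^2+y)\wp_a(w)^{q-1}=1$ covers $X_a$. The parameter $a$ now enters only through the additive polynomial $\wp_a$, and additive polynomials over a perfect field have common multiples under composition. We need an explicit one.

Let $k$ be a perfect field of characteristic $p$ and let $a_1,\dots,a_r\in k^\times$. Put $e_0=0$ and $e_j=q^{-1}+\dots+q^{-j}$, and form the $r\times(r+1)$ matrix
$$M=\big(a_i^{-e_j}\big)_{1\leq i\leq r,\ 0\leq j\leq r}.$$
Let $c_j$ be $(-1)^j$ times the minor of $M$ that omits column $j$, so that $\sum_jc_ja_i^{-e_j}=0$ for every $i$. Define
\begin{equation}\label{UW}
U(s)=\sum_{0\leq j\leq r}(c_js)^{q^j},\qquad W_i(s)=\sum_{0\leq m<j\leq r}\big(c_ja_i^{e_m-e_j}s\big)^{q^m}.
\end{equation}
These are $q$-polynomials, that is, linear combinations of the $s^{q^m}$. In particular they are $\F_q$-linear on $\overline k$.

\begin{lemma}\label{additive}
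We have $\wp_{a_i}(W_i(s))=U(s)$ for every $i$. If $c_0c_r\neq0$, then $U$ is separable of degree $q^r$, and over $\overline k$ the map
$$(W_1,\dots,W_r):\ \ker U\longrightarrow\bigoplus_{i=1}^r\ker\wp_{a_i}$$
is an isomorphism.
\end{lemma}

\begin{proof}
For any $c\in\overline k$ and $0\leq m\leq j$, put $T_m=(ca^{e_m-e_j}s)^{q^m}$. Since $e_m-e_{m-1}=q^{-m}$, we have $aT_{m-1}^q=T_m$ for $m\geq1$. Hence
\begin{equation}\label{telescope}
\wp_a(T_0+\dots+T_{j-1})=T_j-T_0=(cs)^{q^j}-ca^{-e_j}s.
\end{equation}
Taking $a=a_i$ and $c=c_j$ and summing over $j$ gives the first claim.

Now let $c_0c_r\neq 0$. Then $U$ has degree $q^r$ and derivative $c_0$, so both groups in the statement have order $q^r$. It remains to prove injectivity. Suppose that some $v\neq0$ is a root of every $W_i$. Then $W_i=\widetilde W_i\circ T$ for $q$-polynomials $\widetilde W_i$, where $T(s)=s^q-v^{q-1}s$. The polynomial $\widetilde U=\wp_{a_i}\circ\widetilde W_i$ satisfies $\widetilde U\circ T=U$. So it is independent of $i$ and has degree $q^{r-1}$, and we may write $\widetilde U=\sum_{j<r}(\tilde c_js)^{q^j}$.

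By \eqref{telescope}, the linear polynomial $\big(\sum_{j<r}\tilde c_ja_i^{-e_j}\big)s$ has the form $\wp_{a_i}\circ W$ for a $q$-polynomial $W$. If $W$ were non-zero this would have degree at least $q$. Therefore $\sum_{j<r}\tilde c_ja_i^{-e_j}=0$ for all $i$. This is a non-trivial relation among the first $r$ columns of $M$, contradicting $c_r\neq0$.
\end{proof}

Assume for the rest of this section that $c_0c_r\neq0$, and put $n=q^r(q-1)$. Let $C$ be the smooth projective curve over $k$ with affine equation
\begin{equation}\label{C}
(y^2+y)U(s)^{q-1}=1.
\end{equation}
At the place $y=0$ of $\overline k(y)$, every root $s$ of this equation has valuation $-1/n$. So $C$ is geometrically irreducible and $y$ has degree $n$ on it. The function $s$ makes $C$ a double cover of $\PP^1$, with involution $\iota(s,y)=(s,-1-y)$. Since \eqref{C} has bidegree $(2,n)$, the genus of $C$ is less than $n$. By \eqref{identity} and lemma \ref{additive} there are morphisms
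$$\pi_i:C\longrightarrow X_{a_i},\qquad \pi_i(s,y)=\big(a_iW_i(s)^{q-1}-1,\ y\big).$$
They commute with $\iota$, and they have degree $n/q$ because $y$ has degree $q$ on $X_{a_i}$. The point of the construction is that they are mutually orthogonal.

\begin{prop}\label{orthogonal}
The homomorphism $\pi_{j*}\pi_i^*:J_{a_i}\to J_{a_j}$ is multiplication by $n/q$ if $i=j$, and is zero otherwise. In particular $J_{a_1}\times\dots\times J_{a_r}$ is an isogeny factor of $\Jac(C)$.
\end{prop}

\begin{proof}
Only the case $i\neq j$ needs an argument, and we may work over $\overline k$. The group
$$G=\{s\mapsto\zeta s+v\ :\ \zeta\in\F_q^\times,\ v\in\ker U\}$$
has order $n$ and acts faithfully on $C$, fixing $y$. So $C/G$ is the $y$-line, and $\sum_{\sigma\in G}\sigma_*=0$ on $\Jac(C)$.

Let $G_i\subset G$ be the subgroup defined by $W_i(v)=0$. It leaves $\pi_i$ invariant. By lemma \ref{additive} we have $\ker U=\ker W_j+\ker W_i$, and hence $G=G_jG_i$. It follows that $\pi_{j*}\sigma_*\pi_i^*=\pi_{j*}\pi_i^*$ for all $\sigma\in G$. Summing over $G$ gives $n\,\pi_{j*}\pi_i^*=0$. Since groups of homomorphisms of abelian varieties are torsion-free, $\pi_{j*}\pi_i^*=0$.
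\end{proof}

\section{Endomorphisms of the Jacobian}

Here we work over $k=\overline\F_p$ and write $J=J_t$ for the Jacobian of the generic fibre of $f$. Fix a prime $\ell\neq p$ and let $\cH=R^1f_*\overline\Q_\ell$. Recall the Grothendieck--Ogg--Shafarevich formula: for a lisse sheaf $\mathcal F$ on a smooth connected curve $Z$ with smooth completion $\overline Z$,
\begin{equation}\label{GOS}
\chi_c(Z,\mathcal F)=\rk(\mathcal F)\,\chi_c(Z)-\sum_{z\in\overline Z\setminus Z}\Sw_z(\mathcal F).
\end{equation}
We use it in the way Katz \cite{K} does for hypergeometric sheaves.

\begin{lemma}\label{irreducible}
The sheaf $\cH$ is irreducible, and $\chi_c(\Gm,\cH)=-1$.
\end{lemma}

\begin{proof}
The open subset of $\cX$ where $x\neq0,-1,\infty$ is the surface $S=(\mathbb A^1\setminus\{0,-1\})^2$ with coordinates $(x,y)$, on which $f=(y^2+y)\varphi(x)$. From the models in section 2, the complement of $S$ is a disjoint union of four copies of $\Gm$. Thus $\chi_c(\cX)=\chi_c(S)=1$, and the Leray spectral sequence gives $\chi_c(\Gm,\cH)=-1$.

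The sheaf $\cH$ comes from a sheaf over $\F_p$ that is pure of weight $1$, so it is semisimple \cite[3.4.1(iii)]{D}. By \eqref{GOS}, all of its irreducible summands but one are tame at $0$ and $\infty$, and are therefore Kummer sheaves of rank $1$. To rule these out we show that $H^2_c(\Gm,\cH\otimes\cL)=0$ for every Kummer sheaf $\cL$.

The Leray spectral sequence for $f^*\cL$ has only two adjacent non-zero columns, so $H^2_c(\Gm,\cH\otimes\cL)$ embeds in $H^3_c(\cX,f^*\cL)$. This in turn is a quotient of $H^3_c(S,f^*\cL)$, because $\cX\setminus S$ is a curve. On $S$ we have $f^*\cL=\varphi^*\cL\boxtimes(y^2+y)^*\cL$. If $\cL$ is non-trivial then so are both factors, since $\varphi(x)$ and $y^2+y$ have simple zeros at $-1$. Both then have vanishing $H^2_c$, and $H^3_c(S,f^*\cL)=0$ by the K\"unneth formula. If $\cL$ is trivial, all of these maps commute with the Frobenius of $\F_p$. Its eigenvalues on $H^3_c(S)$ equal $p$, while those on $H^2_c(\Gm,\cH)$ have absolute value $p^{3/2}$. So the latter group vanishes in this case too.
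\end{proof}

Fix an extension of the place $t=0$ to the separable closure of $k(t)$. The \emph{potential toric rank} of an abelian variety over that field is the dimension of the toric part of its semistable reduction at this place. It is additive in products and invariant under isogeny.

\begin{lemma}\label{toric}
The potential toric rank of $J$ is $1$.
\end{lemma}

\begin{proof}
The polynomial $(y^2+y)\varphi(x)$ becomes a morphism to $\PP^1$ after blowing up $\PP^1\times\PP^1$ at points lying outside $\mathbb A^2$. This gives a regular proper model of $X_t$ over $k[[t]]$. Its special fibre contains the four lines $x=0$, $y=0$, $x=-1$, $y=-1$. They form a cycle, and the line $y=0$ has multiplicity one. So the identity component of the special fibre of the N\'eron model of $J$ is $\Pic^0$ of this fibre, and it contains a non-trivial torus \cite[\S9.2, \S9.5]{BLR}. The toric rank cannot decrease under base change, so the potential toric rank is at least $1$.

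For the opposite inequality we may assume $g\geq2$. Put $t=\tau^{q-1}$ and $x=\tau\xi$. The equation becomes
$$(y^2+y)\,\xi^{q-1}(1+\tau\xi)=1.$$
Its reduction modulo $\tau$ is the smooth affine curve $y^2+y=\xi^{1-q}$, which has genus $g-1>0$. This reduction persists over any finite extension of $k[[\tau]]$. A divisorial valuation that does not appear on a regular proper model is obtained from it by blowing up closed points, and so has a rational residue field. Hence a regular semistable model of $X_t$ has a component of genus $g-1$. The abelian part of the semistable reduction of $J$ therefore has dimension at least $g-1$.
\end{proof}

\begin{prop}\label{simple}
Over $\overline{k(t)}$, the Jacobian $J$ has endomorphism ring $\Z$ and is not isogenous to an abelian variety defined over $k$.
\end{prop}

\begin{proof}
The second claim is immediate from lemma \ref{toric}. For the first, recall that all endomorphisms are defined over the separable closure of $k(t)$. Let $A_1,\dots,A_m$ be the isotypic components of $J$ over that field. The group $\pi_1(\Gm)$ permutes the summands of $H^1(J)=\bigoplus H^1(A_i)$, and does so transitively by lemma \ref{irreducible}. Hence $\cH$ is the direct image of a lisse sheaf $\cH'$ of rank $2\dim A_1\geq2$ under a connected finite \'etale cover $Z\to\Gm$ of degree $m$. By \eqref{GOS},
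$$-1=\chi_c(Z,\cH')\leq\rk(\cH')\,\chi_c(Z).$$
This forces $\chi_c(Z)\geq0$, so $\overline Z$ has exactly one point over each of $0$ and $\infty$. Thus the inertia group at $0$ permutes the $A_i$ transitively, and they all have the same potential toric rank.

By lemma \ref{toric} we get $m=1$, so $J$ is isogenous to a power of a simple abelian variety. By the same lemma the exponent is $1$. The division algebra $\End(J)\otimes\Q$ now acts on the rational character group of the toric part, which is a one-dimensional $\Q$-vector space. Hence $\End(J)\otimes\Q=\Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We will test the independence of points by reducing them at auxiliary places. The following lemma supplies what we need over the residue fields. Its proof is the standard character sum argument by which the points of a curve over a large finite field are shown to generate its Jacobian.

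\begin{lemma}\label{span}
In the situation of proposition \ref{orthogonal}, suppose that $k$ is finite with $|k|\geq100n^2$. Let $\ell$ be a prime not dividing $2p(q-1)$, and let $\lambda_i:J_{a_i}(k)\to\F_\ell$ be non-zero homomorphisms. Let $\Sigma$ be the set of solutions $(s,y)\in k^2$ of \eqref{C} with $2y+1\neq0$. Then the vectors
$$\big(\lambda_i[\pi_i(P)-\iota\pi_i(P)]\big)_{1\leq i\leq r},\qquad P\in\Sigma,$$
span $\F_\ell^r$.
\end{lemma}

\begin{proof}
The elements of $\Sigma$ are smooth points of \eqref{C}, so $\Sigma\subset C(k)$. At any other point of $C(k)$ the function $y$ takes one of the values $0,-1,\infty$, or $-\frac12$ if $p$ is odd. Thus $|C(k)\setminus\Sigma|\leq4n$. By Weil's bound $|C(k)|\geq|k|-2n\sqrt{|k|}>0$, and we fix a point $O\in C(k)$.

Suppose that a non-zero vector $(m_i)\in\F_\ell^r$ is orthogonal to all the vectors in the statement, and define
$$\mu=2\sum_im_i\,\lambda_i\circ\pi_{i*}:\ \Jac(C)(k)\longrightarrow\F_\ell.$$
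By proposition \ref{orthogonal} we have $\mu\circ\pi_i^*=2(n/q)m_i\lambda_i$, so $\mu\neq0$. The divisors $P+\iota P$ are the fibres of $s$, which gives $[P-\iota P]=2[P-O]+[O-\iota O]$. Hence $\mu[P-O]$ is constant for $P\in\Sigma$.

The character $\psi=\exp(2\pi\sqrt{-1}\,\mu/\ell)$ of $\Jac(C)(k)$ is non-trivial. Its $L$-function is a polynomial of degree less than $2n$ and satisfies the Riemann hypothesis. Therefore
$$|k|-2n\sqrt{|k|}-8n\ \leq\ \Big|\sum_{P\in C(k)}\psi[P-O]\Big|\ \leq\ 2n\sqrt{|k|},$$
which is impossible for $\sqrt{|k|}\geq10n$.
\end{proof}

The dimension of $J$ was found in section 2, and the other geometric claims of Theorem \ref{main} are proposition \ref{simple}. The claim about ranks is contained in the second part of the next statement.

\begin{thm}\label{precise}
Let $K$, $t$, $q$ and $J$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For every $r\geq1$ there is a double cover of $\PP^1$ over the perfect closure of $\F_p(t)$, of genus less than $q^{r+1}$, whose Jacobian has $J^r$ as an isogeny factor.
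\item For every sufficiently large $r$ there is a separable quadratic extension $L/K$ of genus $O(rq^{3r})$ such that
$$\rk J^L(K)\geq r-2\dim J-\rk J(K).$$
The implied constant depends only on $K$, $t$ and $q$, and the genus of $L$ tends to infinity with $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $K_0=\F_p(t)$, $\theta=t^{-1/q^r}$ and $K'=\F_p(\theta)$. We apply section 2 with
$$a_i=t^{q^{i-1}},\qquad 1\leq i\leq r.$$
The $(i,j)$ entry of $M$ is then $\theta^{q^{r+i-1}e_j}$, and the exponent is an integer between $0$ and $q^{2r}$. So each $c_j$ is a polynomial in $\theta$ of degree at most $rq^{2r}$, and \eqref{UW} shows that $U$ and the $W_i$ have coefficients in $\F_p[\theta]$. The sequences $q^{r+i-1}$ and $e_j$ are strictly increasing. By the rearrangement inequality, the diagonal term in each maximal minor of $M$ has strictly larger degree than every other term. Hence all the $c_j$ are non-zero.

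Since $\cX$ is defined over $\F_p$, the Jacobian $J_{a_i}$ is the $q^{i-1}$-th Frobenius twist of $J=J_t$. Let $V_i:J_{a_i}\to J$ be the iterated Verschiebung. It is an isogeny of $p$-power degree between abelian schemes over $\Gm$. Part (1) now follows from proposition \ref{orthogonal}.

\bigskip

For part (2) we first choose the auxiliary places. Fix a prime $\ell\nmid2p(q-1)$, and let $d_0$ be the degree over $\F_p$ of the constant field of $K_0(J[\ell])$. By the Chebotarev density theorem, for large multiples $d$ of $d_0$ there are $\gg p^d/d$ places of $K_0$ of degree $d$ that split completely in $K_0(J[\ell])$. None of this depends on $r$. Take $d$ to be the least multiple of $d_0$ with $p^d\geq q^{3r}$, so that $d=O(r)$.

As $K'/K_0$ is purely inseparable, the two fields have the same places and the same residue fields. The polynomial $\theta c_0c_r$ has at most $1+2rq^{2r}$ prime factors. So for large $r$ we can find distinct primes $\mathfrak p_1,\dots,\mathfrak p_r$ of $\F_p[\theta]$ of degree $d$, not dividing $\theta c_0c_r$, whose residue fields $k_1,\dots,k_r$ satisfy
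$$|k_h|\geq100n^2\qquad\text{and}\qquad \ell\ \text{ divides }\ |J(k_h)|.$$
Choose non-zero homomorphisms $\lambda^{(h)}:J(k_h)\to\F_\ell$. Each $\lambda^{(h)}\circ V_i$ is again non-zero, because $V_i$ has $p$-power degree.

Reducing \eqref{UW} modulo $\mathfrak p_h$ gives the polynomials that section 2 attaches to the images of the $a_i$ in $k_h$. So lemma \ref{span} applies over each $k_h$. We use it to choose, one after another, solutions $P_h=(s_h,y_h)\in k_h^2$ of \eqref{C} with $2y_h+1\neq0$, in such a way that the matrix
\begin{equation}\label{matrix}
\Big(\lambda^{(h)}V_i[\pi_i(P_h)-\iota\pi_i(P_h)]\Big)_{1\leq h,i\leq r}
\end{equation}
is invertible over $\F_\ell$.

Next we lift the $P_h$ to a single quadratic point. Choose $s_0\in\F_p[\theta]$ of degree less than $rd$ with $s_0\equiv s_h \pmod{\mathfrak p_h}$ for all $h$, and put $b=U(s_0)$. Then $b$ is a polynomial in $\theta$ of degree $O(rq^{3r})$, and it is prime to every $\mathfrak p_h$. Let $y_0$ be a root of
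$$y^2+y=b^{1-q},$$
and put $L'=K'(y_0)$. Since $y_h$ is a simple root of this equation modulo $\mathfrak p_h$, the equation is separable, and $L'$ has a place $\mathfrak P_h$ over $\mathfrak p_h$ with residue field $k_h$ at which $y_0$ reduces to $y_h$. Define
$$Q_i=\big(a_iW_i(s_0)^{q-1}-1,\ y_0\big)\in X_{a_i}(L'),\qquad R_i=V_i[Q_i-\iota Q_i]\in J(L').$$
The point $Q_i$ reduces to $\pi_i(P_h)$ at $\mathfrak P_h$. Reduction at the $\mathfrak P_h$ followed by the $\lambda^{(h)}$ gives a homomorphism $J(L')\to\F_\ell^r$, which sends the $R_i$ to the columns of \eqref{matrix}. So the group $\Gamma$ generated by the $R_i$ surjects onto $\F_\ell^r$, and
$$r\leq\dim_{\F_\ell}\Gamma/\ell\Gamma=\rk\Gamma+\dim_{\F_\ell}\Gamma[\ell]\leq\rk\Gamma+2g.$$

It remains to return to $K$. The field $L_0=(L')^{q^r}$ is obtained from $K_0$ by adjoining a root of the separable equation
$$y^2+y=\beta,\qquad \beta=b(1/t)^{1-q}.$$
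Multiplication by $q^r$ on $J$ factors over $K_0$ through the $q^r$-th power Frobenius, so $q^r\Gamma\subset J(L_0)$. Hence the compositum $L=KL_0$ satisfies $\rk J(L)\geq r-2g$. By the Mordell--Weil theorem, for large $r$ the field $L$ is neither $K$ nor its quadratic constant extension. The bound on $\rk J^L(K)$ now follows from \eqref{twist}.

As a function in $K$, the element $\beta$ has degree $O(rq^{3r})$. The different of $L/K$ has degree at most $2\deg\beta$. Indeed, for odd $p$ only the zeros and poles of $1+4\beta$ ramify, and for $p=2$ only the poles of $\beta$ ramify, with a pole of order $m$ contributing at most $m+1$. By the Riemann--Hurwitz formula, $L$ has genus $O(rq^{3r})$. Finally, $K$ has only finitely many separable quadratic extensions of bounded genus, and $J$ has finite rank over each of them. So the genus of $L$ tends to infinity with $r$.
\end{proof}

\end{document}
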